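# Maximal Betti numbers for a given Hilbert polynomial: modules and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and Murai proved that, among saturated ideals of a polynomial ring with a given Hilbert polynomial, one ideal maximizes all total Betti numbers. We extend this to saturated submodules of any graded free module. We also extend it to subschemes of a pure-power complete intersection, provided that the subscheme has smaller dimension or the complete intersection is a hypersurface. Without this proviso the statement is false, already in codimension two. In characteristic zero the same extremal object maximizes the infinite resolution over the complete intersection. For points, this proves a conjecture of Caviglia and Sammartano in characteristic zero.

## 1. Introduction

Let $K$ be a field. Fix $n\ge1$, $0\le c\le n$ and integers $2\le e_1\le\dots\le e_c$. Put
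$$T=K[x_1,\dots,x_n],\quad A=T/(x_1^{e_1},\dots,x_c^{e_c}),\quad S=T[z],\quad R=A[z].$$
Thus $\operatorname{Proj}R\subset\mathbb P^n$ has dimension $n-c$. Let $F=\bigoplus_{j=1}^rR(-d_j)$ with $d_1\le\dots\le d_r$. For a polynomial $p$, let $\mathcal Q(F,p)$ be the set of quotients of $F$ by saturated graded submodules, such that the quotient has Hilbert polynomial $p$.

### Previous results

The question is whether one member of $\mathcal Q(F,p)$ maximizes all total Betti numbers. The best results I know all concern $F=R$.

* Valla [V] answered it for $c=0$ and constant $p$. Caviglia and Murai [CM] answered it for $c=0$ and all $p$.
* Caviglia and Sammartano [CS] answered it for all $c$ and constant $p$, for Betti numbers over $S$. They conjectured that their ideal is also extremal over $R$ [CS, Conjecture 5.1]. They proved this when $\operatorname{char}K=0$ and all $e_j=2$.
* White [W] gave algorithms for $c=0$ under further constraints on the Hilbert function. He showed that such constraints can destroy the existence of a maximum.

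### New results

**Theorem A.** *Suppose that $\mathcal Q(F,p)\neq\emptyset$ and that one of the following holds:*

* *(a) $c=0$;*
* *(b) $\deg p<n-c$;*
* *(c) $p$ is constant;*
* *(d) $c=1$ and $F=R$.*

*Then there is a monomial quotient $E\in\mathcal Q(F,p)$ with the following properties.*

1. *$\beta_i^S(M)\le\beta_i^S(E)$ for all $i$ and all $M\in\mathcal Q(F,p)$.*
2. *If $\operatorname{char}K=0$, then also $\beta_i^R(M)\le\beta_i^R(E)$ for all such $i$ and $M$.*
3. *If $\operatorname{char}K=0$, let $f_1,\dots,f_c\in S$ be any regular sequence of forms of degrees $e_1,\dots,e_c$. The bound in (1) holds for every quotient $M$ of $\bigoplus_j(S/(f_1,\dots,f_c))(-d_j)$ by a saturated graded submodule such that $M$ has Hilbert polynomial $p$.*

The main theorem of [CM] is part (1) in case (a) with $F=R$. The main theorem of [CS] is part (1) in case (c) with $F=R$, and part (2) in that case is their conjecture in characteristic zero. Neither theorem is used in the proof. The module $E$ is built by a recursion of depth at most $n$, and formula (4.1) gives its Betti numbers. I do not prove (2) or (3) in positive characteristic.

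For $F=R$, Theorem A leaves only the case $c\ge2$ and $\deg p=n-c>0$. There the conclusion can fail.

**Theorem B.** *Let $n=5$, $c=2$ and $(e_1,e_2)=(2,10)$, over any field. There is a cubic polynomial $p$ such that $\mathcal Q(R,p)$ is nonempty and none of its members maximizes both $\beta_1^S$ and $\beta_5^S$.*

As I recall, an early preprint version of [CS] announced a maximum for all Hilbert polynomials. The final version treats only points. Theorem B shows that the unrestricted statement is false.

### Quoted results

Let $I\subset A$ be a graded ideal. By Clements–Lindström [CL], there is a lex ideal $L\subset A$ with the same Hilbert function. We use three comparisons.

* **(L1)** $\beta^T_i(A/I)\le\beta^T_i(A/L)$ for all $i$, over any field. This is due to Mermin–Murai [MM], and to Bigatti, Hulett and Pardue when $c=0$ (see [P]).
* **(L2)** In characteristic zero, $\beta_i^A(A/I)\le\beta_i^A(A/L)$ for all $i$ (Murai–Peeva [MP]).
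* **(L3)** In characteristic zero, suppose a graded ideal $J\subset T$ contains a regular sequence of degrees $e_1,\dots,e_c$. Then there is a lex ideal $L\subset A$ such that $A/L$ has the Hilbert function of $T/J$ and $\beta_i^T(T/J)\le\beta_i^T(A/L)$ for all $i$.

Statement (L3) is the lex-plus-powers theorem of the recent preprint [O]. It is used only for Theorem A(3).

## 2. An interval lemma

In Sections 2 and 3, $A$ denotes any ring $K[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n})$ with $2\le e_j\le\infty$, where $x_j^\infty=0$. Monomials are always nonzero, and we identify a monomial subspace with its set of monomials. Write $u_j$ for the exponent of $x_j$ in $u$. Write $\max u$ for the largest $j$ with $u_j>0$, and let $\max 1$ be the index of the first variable.

Write $u\preceq v$ if $u=v$, or if $u_j<v_j$ at the *last* index where they differ. The degrees of $u$ and $v$ may be different. For finite sets, $X\preceq Y$ means that there is a bijection $\phi:X\to Y$ with $u\preceq\phi(u)$ for all $u$.

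List the monomials of $A$ by increasing degree, and within each degree in decreasing lex order. An *interval* is a finite set of consecutive entries. A *top* (respectively *bottom*) *segment* of a subset of $A_d$ consists of its lex-largest (respectively lex-smallest) elements.

The next lemma extends the Interval Lemma of [CM, §4], which concerns polynomial rings and the statistic $\max u$.

**Lemma 2.1.** *Let $X,Y$ be intervals of equal size, with $X$ starting no later than $Y$.*

1. *If $X$ starts at the beginning of a degree, or $Y$ stops at the end of a degree, then $X\preceq Y$.*
2. *If $X\subset A_d$ and $Y$ is a bottom segment of $(x_1,\dots,x_s)_{d'}$ with $d<d'$, then $X\preceq Y$.*

*Proof.* We prove (1) by induction on $n$. The case $n=0$ is trivial.

*Step 1: $X,Y\subset A_d$.* Deleting the power of $x_1$ identifies $A_d$ with a union of consecutive full degrees in the list for $A/(x_1)$. This preserves both the list order and $\preceq$, so induction applies.

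*Step 2: $X\subset A_d$ and $Y\subset A_{d'}$ with $d<d'$.* We induct on $d'-d$, starting from Step 1.

Suppose $Y$ is a bottom segment. Partition it as $\bigsqcup_kx_kY_k$ according to the first variable dividing a monomial. Each $Y_k$ is a bottom segment of $A_{d'-1}$. Indeed, let $u\in Y_k$ and let $v<_{\rm lex}u$ have the same degree. Then $v$ involves only $x_k,\dots,x_n$, and $v_k\le u_k$. So $x_kv$ is nonzero and belongs to $Y$. Now cut $X$ into intervals $X_k$ of sizes $|Y_k|$. Then $X_k\preceq Y_k\preceq x_kY_k$.

Suppose $X$ is a top segment. Partition it as $\bigsqcup_kX_k$ according to the first $k$ with $x_ku\ne0$. Such a $k$ exists because $A_{d'}\ne0$. Each $x_kX_k$ is a top segment of $A_{d+1}$. Indeed, let $u\in X_k$ and let $v>_{\rm lex}x_ku$ have degree $d+1$. Then $v_j=e_j-1$ for $j<k$, and $v_k\ge1$, so $v/x_k\in X_k$. Now cut $Y$ into intervals $Y_k$ of sizes $|X_k|$. Then $X_k\preceq x_kX_k\preceq Y_k$.

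*Step 3: the general case.* We induct on $|X|$. Deleting $X\cap Y$ preserves the hypothesis, so we may assume that $X$ entirely precedes $Y$.

Suppose $X$ starts at the beginning of a degree. If $X$ meets several degrees, cut it at a degree boundary, cut $Y$ into pieces of the same sizes, and use induction. If $Y$ meets several degrees, cut it at a degree boundary into consecutive pieces $Y_1,Y_2$. Cut $X$ into consecutive pieces $X_1,X_2$ with $|X_1|=|Y_2|$. By induction, $X_1\preceq Y_2$ because $X_1$ begins a degree, and $X_2\preceq Y_1$ because $Y_1$ ends a degree. If neither set meets several degrees, Steps 1 and 2 apply. The case where $Y$ ends a degree is the mirror image of this argument.

For (2), the decomposition $Y=\bigsqcup_{k\le s}x_kY_k$ of Step 2 again gives bottom segments $Y_k$ of $A_{d'-1}$. Cut $X$ accordingly and apply (1). ∎

We also record the shape of saturated lex ideals.

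**Lemma 2.2.** *Suppose $e_j=\infty$ for $j\ge2$, and let $L\subset A$ be a nonzero proper saturated lex ideal. Then $L=x_1^\lambda((x_1)+V)$, where $0\le\lambda<e_1$ and $V$ is a proper saturated lex ideal of $K[x_2,\dots,x_n]$, possibly zero.*

*Proof.* Necessarily $n\ge2$. Let $\lambda$ be largest with $x_1^\lambda\notin L$. If $L$ contained a monomial of $x_1$-exponent less than $\lambda$, it would contain all multiples of $x_1^\lambda$ of large degree. This contradicts saturation. Take $V=\{v\in K[x_2,\dots,x_n]:x_1^\lambda v\in L\}$. ∎

## 3. A selection problem

### Definitions

Fix $1\le s\le n$ with $e_j=\infty$ for $j>s$. Put
$$H=(x_1,\dots,x_s),\qquad P=K[x_{s+1},\dots,x_n],\qquad U=H+V,$$
where $V\subset P$ is zero or a proper saturated lex ideal. Then $U_d=H_d\sqcup V_d$ is a top segment of $A_d$, and $V_d$ is a bottom segment of $U_d$.

A *weight* is a function $q$ from the monomials of $A$ to a partially ordered abelian group such that:

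* **(W1)** $u\preceq v$ implies $q(u)\le q(v)$;
* **(W2)** if $\max u=j>s$, then $q(u)=\omega_j$ depends only on $j$.

The *cost* $q(X)$ of a finite set is the sum of its weights. We call the data $(A,U,q)$ *polynomial* if $A$ is a polynomial ring, $s=1$, and $q(u)$ depends only on $\max u$ for every $u$.

If $V\ne0$, write $V=x_{s+1}^\lambda V'$ as in Lemma 2.2. Give $P$ the weight $q'(u)=\omega_{\max u}$. Then $(P,V',q')$ are polynomial data in fewer variables, called the *derived data*. Since $1\notin V'$, division by $x_{s+1}^\lambda$ identifies $V$ with $V'$ and preserves lex order and weights.

A *system* is a list of *bins*. It consists of finitely many copies (possibly none) of each $A_d$, together with one copy of $U_d$ for each $d\ge d_*$, where $1\le d_*\le\infty$. Bins are ordered by degree, with $U_d$ before the copies of $A_d$. The bin $U_d$ has *head* $H_d$ and *tail* $V_d$. A copy of $A_d$ is all head. The nonempty tails form a system for the derived data.

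A *selection* is a choice of a bottom segment in each bin, with finite total size. It is *optimal* if its cost is at most that of every selection of the same size. It is *packed* if, whenever it meets the head of a bin, it contains all earlier bins. We do not require the unselected monomials to form an ideal; a similar relaxation appears in [W].

**Lemma 3.1.** *Every selection can be made packed by finitely many moves, each replacing a selected set $Y$ by a set $X\preceq Y$ in an earlier bin. These moves do not increase the cost. One can also arrange that the unselected monomials in the bins $U_d$ span an ideal.*

*Proof.* Suppose some bin has $k>0$ unselected monomials and a later head has $l>0$ selected monomials. Let $X$ be the $\min(k,l)$ smallest unselected monomials of the first bin. Let $Y$ be the $\min(k,l)$ largest selected monomials of the later bin. Either $X$ is a top segment of some $A_d$, or $Y$ is a bottom segment of the later head. If the later bin is $U_{d'}$, then the first bin has degree less than $d'$. So Lemma 2.1 gives $X\preceq Y$. Replace $Y$ by $X$. The process terminates because selected elements move to earlier bins.

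For the last assertion, apply the lemma to the system of tails, by induction on $n$. An initial run of fully selected tails stays fully selected, so the whole selection stays packed. The unselected tail monomials now span an ideal of $P$. Moreover, if some element of $U_d$ is unselected, then all of $H_{d+1}$ is unselected. These two facts give an ideal of $A$. ∎

### Existence of an optimum

Costs are only partially ordered, so the existence of an optimum needs proof.

**Theorem 3.2.** *If a system has a selection of size $\delta$, then it has an optimal selection of size $\delta$.*

We prove this together with a lemma about polynomial data. Put $a_k=|A_{<k}|$ and $b_k=|A_k|$. Let $\gamma_k(y)$ be the cost of the bottom segment of $A_k$ of size $y$. Let $\Phi(\delta)$ be the optimal cost for size $\delta$ in the system $U_1,U_2,\dots$, which we call the *chain*.

**Lemma 3.3.** *For polynomial data the following hold.*

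1. *If $\delta\ge|U_{\le d}|$, some optimal selection of size $\delta$ in the chain contains $U_{\le d}$.*
2. *On $0\le y\le\min(b_k,\delta)$, the function $\gamma_k(y)+\Phi(\delta-y)$ attains a minimum at $y=0$ if $\delta<a_{k+1}$, and at $y=b_k$ if $\delta\ge a_{k+1}$.*

*Proof of Theorem 3.2 and Lemma 3.3.* We induct on $n$.

**Step 0: no tails.** In this case there is only one packed selection of each possible size, and it is optimal by Lemma 3.1.

For polynomial data with $V=0$, statement (1) is clear. For (2), add one copy of $A_k$ to the chain. It immediately precedes $U_{k+1}=x_1A_k$, which has the same weights. If $\delta\ge a_{k+1}$, the packed selection contains $A_k$. Otherwise it misses $U_{k+1}$, and we interchange the selections in these two bins.

From now on $V\ne0$ and $d_*<\infty$. Primes refer to the derived data, for which both statements hold by induction.

**Step 1: reduction to one parameter.** List all heads in the order of their bins, each in increasing lex order. Let $w(h)$ be the cost of the first $h$ entries.

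Regard the omitted tails $V_{<d_*}$ as selected, and put $\Delta=\delta+|V_{<d_*}|$. Let $\tau(h)$ count the monomials in the omitted tails and in the tails of all bins up to and including the bin of the $h$-th entry. Put $\tau(0)=|V_{<d_*}|$.

A packed selection consists of the first $h$ entries of the head list and a selection of $\Delta-h$ tail monomials containing those counted by $\tau(h)$. Call $h$ *feasible* if $h+\tau(h)\le\Delta$. The feasible values form an interval $[0,h^*]$. By Lemma 3.3(1) for the derived data, the minimum cost for a feasible $h$ is $f(h)-q(V_{<d_*})$, where
$$f(h)=w(h)+\Phi'(\Delta-h)\qquad(0\le h\le\Delta).$$
It remains to show that $f$ has a minimum on $[0,h^*]$.

**Step 2: blocks.** The head list splits into consecutive *blocks* $uP_k$, where $u$ is a monomial in $x_1,\dots,x_s$. Let the $i$-th block have $k=k_i$ and end at position $h_i$, with $h_0=0$. We claim that
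$$k_{i+1}\ge k_i-1.\tag{3.1}$$

Within a head, the monomials $u$ increase in pure lex order. Suppose $v$ follows $u$ and first differs from it at index $j$. Then $x_1^{u_1}\cdots x_j^{u_j}x_j$ divides $v$ and exceeds $u$, so it equals $v$. Hence $\deg v\le\deg u+1$, which gives (3.1) within a head.

The first block of a copy of $A_d$ has $k=d$, and all earlier bins have degree at most $d$. The first block of $H_d$ has $k=d-1$, and all earlier bins have degree at most $d-1$. This proves (3.1) between heads.

Define $\theta_i=h_{i-1}+a'_{k_i+1}$. Then $\theta_i\ge h_i$, and (3.1) gives
$$\theta_{i+1}-\theta_i=a'_{k_{i+1}+1}-a'_{k_i}\ge0.$$
If $k_i\ge1$, the $i$-th block has the same weights as $P_{k_i}$. So Lemma 3.3(2) for the derived data gives two conclusions:

* If $\theta_i\le\Delta$, then $f(h_i)\le f(h)$ for $h_{i-1}\le h\le h_i$.
* If $\theta_i>\Delta$, then $f(h_{i-1})\le f(h)$ for $h_{i-1}\le h\le\min(h_i,\Delta)$.

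Both also hold when $k_i=0$. The first holds because the block is a single monomial of weight at most $\omega_{s+1}=q'(1)$. The second is trivial because $\theta_i=h_i$.

Let $m$ be the number of indices with $\theta_i\le\Delta$. Chaining these inequalities shows that $f(h_m)$ is a minimum of $f$ on $[0,\Delta]$. It also shows that $f(h_i)$ is a minimum of $f$ on $[0,h_i]$ for every $i\le m$.

**Step 3: the optimum.** If $h_m\le h^*$, take $\hat h=h_m$. Otherwise $h_{i-1}\le h^*<h_i$ for some $i\le m$, and it suffices to minimize $f$ on $[h_{i-1},h^*]$.

If $h^*=h_{i-1}$, take $\hat h=h^*$. If not, then $k_i\ge1$, and $h^*=\Delta-\tau(h_i)$ because $\tau$ is constant on a block. Consider the derived system consisting of one copy of $P_{k_i}$ and the tails not counted by $\tau(h_i)$. Among its selections of size $h^*-h_{i-1}$, those with $y$ elements in $P_{k_i}$ have minimum cost $f(h_{i-1}+y)$ minus a constant. By induction this system has an optimal selection, and it determines the required $\hat h$.

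This proves Theorem 3.2. The construction also shows that
$$\hat h\le h_m,\qquad\text{and}\qquad \hat h\ge h_j\ \text{ whenever }\theta_j\le\Delta\text{ and }h_j\text{ is feasible}.\tag{3.2}$$

**Step 4: proof of Lemma 3.3.** Now the data are polynomial and $d_*=1$, so $\Delta=\delta$. The head $H_d=x_1A_{d-1}$ has the weights of $A_{d-1}$. Also $b_k=a'_{k+1}=b_{k-1}+b'_k$.

In the chain, $H_d$ ends at position $a_d$. Its last block has $k_i=0$, hence $\theta_i=a_d$. If $\delta\ge|U_{\le d}|$, this position is feasible, and (3.2) proves (1).

For (2), add one copy of $A_k$ to the chain and take the optimal packed selection from Step 3. The first block of the extra bin is $P_k$, and its $\theta$-value is $a_k+a'_{k+1}=a_{k+1}$. If $\delta<a_{k+1}$, then (3.2) shows that the selection misses the extra bin, as required.

Suppose $\delta\ge a_{k+1}$. We must find an optimal selection containing the extra bin. Since $|U_{\le k}|\le a_k+a'_{k+1}\le\delta$, the argument for (1) shows that our selection contains $U_{\le k}$. Let it contain $y$ elements of the extra bin.

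If $y\ge b'_k$, the unselected monomials of $A_k$ lie in $x_1A_{k-1}$ and form a top segment of $U_k$. Select them in $A_k$ and deselect them in $U_k$. The size and cost are unchanged.

If $y<b'_k$, put $\varepsilon=\delta-a_k-b'_k$. Since $\delta-a_k\ge a'_{k+1}$, statement (2) for the derived data shows that the cost satisfies
$$\begin{aligned}
q(A_{<k})+\gamma'_k(y)+\Phi'(\delta-a_k-y)
&\ge q(A_{<k})+q'(P_k)+\Phi'(\varepsilon)\\
&\ge q(A_{<k-1})+q(A_k)+\Phi'(\varepsilon).
\end{aligned}$$
The second inequality uses $A_k=x_1A_{k-1}\sqcup P_k$, and it is an equality unless $k=0$.

We have $\varepsilon\ge b_k-b'_k=a'_k\ge|V_{\le k-1}|$. By (1) for the derived data, some tail selection of size $\varepsilon$ and cost $\Phi'(\varepsilon)$ contains $V_{\le k-1}$. Add to it $H_{\le k-1}$ and the whole extra bin. The result is a selection of size $\delta$ whose cost is the last expression displayed. It is therefore optimal. ∎

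## 4. Betti numbers as costs

Return to the rings of Section 1, with $e_j=\infty$ for $j>c$. Let $B$ be $T$ or $A$. Write $\Pi^B_M=\sum_i\beta_i^B(M)t^i$, and order $\mathbb Z[[t]]$ coefficientwise.

The minimal $B$-resolution of $K$ is the tensor product of the one-variable resolutions. The $j$-th factor is periodic if $B=A$ and $j\le c$, and is a Koszul complex otherwise.

After tensoring with $A$, we get a complex with a $K$-basis of *cells* $(u,\alpha)$. Here $u$ is a monomial of $A$ and $\alpha\in\mathbb N^n$, with $\alpha_j\le1$ in the Koszul factors. The homological degree is $|\alpha|$. The differential is a signed sum over the *edges*
$$(u,\alpha)\longrightarrow(ux_j^{\epsilon},\alpha-\mathbf 1_j),\qquad \alpha_j>0,\quad ux_j^\epsilon\ne0,$$
where $\epsilon=1$ for odd $\alpha_j$ and $\epsilon=e_j-1$ for even $\alpha_j$. Such an edge has *direction* $j$ and *label* $x_j^\epsilon$. It is *short* if $\epsilon=1$.

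A cell lies on at most one edge in direction $j$. The existence of that edge, its label, and whether the cell is its source or target depend only on $(u_j,\alpha_j)$. Hence the connected components are cubes.

In each cube of positive dimension, *choose* the direction whose label is smallest in degree-lex order. If there are short directions, this is the last short direction. Define
$$q_B(u)=\sum t^{|\alpha|},$$
where the sum is over those $\alpha$ for which $(u,\alpha)$ is the target of a chosen edge.

**Lemma 4.1.** *The function $q_B$ satisfies (W1). Let $u\ne1$ and $j=\max u$. If $j>c$, then $q_B(u)$ depends only on $j$. If $u_j<e_j-1$ or $u$ is a power of $x_j$, then $q_T(u)=(1+t)^{j-1}$.*

*Proof.* Let $u\prec v$ differ last at index $j$, and let $(u,\alpha)$ be a chosen target. We show that $(v,\alpha)$ is one too.

If some direction $l>j$ is short, the last such direction is chosen for both cells, and both are targets. Otherwise $(u,\alpha)$ cannot be the source of a short edge in direction $j$, since that edge would be chosen. As $u_j<e_j-1$, this forces $\alpha_j$ to be even. Since $v_j\ge1$, the cell $(v,\alpha)$ is then the target of a short edge in direction $j$, and this edge is chosen.

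Now let $j=\max u$ and $u_j<e_j-1$. For $j>c$, or for $B=T$, the cell $(u,\alpha)$ is a chosen target exactly when $\alpha_l=0$ for all $l\ge j$. For $B=T$ the same description holds when $u=x_j^{e_j-1}$. The remaining assertions follow. ∎

Let $M$ be a finite direct sum of shifts of quotients $A/L$ by lex ideals. Identify $M$ with its *standard* monomials, those outside the ideals $L$. Degrees include the shifts, but weights ignore them. For $D\gg0$, define
$$\widetilde\Pi^B_M=|M_{\le D}|\,\Pi^B_K-q_B(M_{\le D})-t\,q_B(M_{\le D+1}).\tag{4.1}$$

**Proposition 4.2.** *The series (4.1) is independent of $D\gg0$, and $\Pi^B_M\le\widetilde\Pi^B_M$. Equality holds if $B=T$. Equality holds for $B=A$ if every summand satisfies the following condition:*

$(*)$ *If a standard monomial is divisible by $x_j^{e_j-1}$ with $j\le c$, then every monomial of smaller degree that is not divisible by $x_j$ is standard.*

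*Proof.* The argument is the one for near-cones in [BK]. We may assume $M=A/L$. The cells with standard $u$ form a basis of a complex computing $\operatorname{Tor}^B(M,K)$. Call a standard cell *critical* if no chosen edge joins it to another standard cell.

Consider a cube with chosen direction $l$. Identify its cells with subsets $\sigma$ of its directions, so that edges go from $\sigma$ to $\sigma\cup\{j\}$. The standard cells are closed under taking subsets. The critical cells are the standard $\sigma$ for which $\sigma\cup\{l\}$ is not standard.

The critical cells span a subcomplex. The quotient is the mapping cone of an isomorphism, so it is acyclic. Hence the number of critical cells bounds the dimension of homology in each homological degree.

Equality holds if the differential vanishes on critical cells. For this it suffices that, whenever a cell $(u,\alpha)$ is the source of the chosen edge with label $\mu$ and of another edge with label $\mu'$,
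$$u\mu'\text{ standard}\ \Longrightarrow\ u\mu\text{ standard}.$$
If $\deg\mu=\deg\mu'$, this holds because $L$ is lex and $\mu<_{\rm lex}\mu'$. That covers $B=T$. Otherwise $\mu'=x_j^{e_j-1}$ for some $j\le c$, and $x_j\nmid u\mu$. The implication then follows from $(*)$.

It remains to count critical cells. If $\deg u$ is large, then $\max u>c$. So the chosen edge at $(u,\alpha)$ is short and has direction $j\ge\max u$. If this cell is critical, then $ux_j\in L$. In fact $ux_j$ is a minimal generator of $L$, since $u$ is its lex-largest divisor of degree $\deg u$. Thus, for $D\gg0$, every critical cell has $\deg u\le D$.

The standard cells with $\deg u\le D$ are counted by $|M_{\le D}|\Pi^B_K$. The noncritical ones among them are of two kinds. The chosen targets are counted by $q_B(M_{\le D})$. The chosen sources correspond to the standard chosen targets of degree at most $D+1$, and are counted by $t\,q_B(M_{\le D+1})$. This gives (4.1). ∎

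## 5. Proof of Theorem A

Put $\bar F=\bigoplus_jA(-d_j)$. We use the weight $q=(q_T,q_A)$, with values in $\mathbb Z[[t]]^2$. Steps 1 and 2 do not use hypotheses (a)–(d).

**Step 1: reduction to sums of lex quotients.** Let $M$ be as in any part of the theorem. Extending $K$, we may assume it is infinite. A general linear form $\ell=z+\sum\lambda_jx_j$ is a nonzerodivisor on $M$ and on $R$, and in part (3) also on $S/(f_1,\dots,f_c)$. Reduction modulo $\ell$ preserves Betti numbers and replaces $S,R$ by $T,A$. Moreover, $\dim_K(M/\ell M)_{\le D}=p(D)$ for $D\gg0$.

Filter $M/\ell M$ by the submodules generated by its first $j$ generators. The factors are cyclic, and Betti numbers are subadditive in exact sequences. Apply (L1), (L2) or (L3) to each factor. We obtain
$$M'=\bar F/N',\qquad N'=\bigoplus_jL_j(-d_j),\qquad L_j\text{ lex}.$$
This module has the Hilbert function of $M/\ell M$, and its relevant Betti numbers are at least those of $M$.

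**Step 2: reduction to a lex submodule.** In each degree $d$, the standard monomials of $M'$ form a selection in the system $A_{d-d_r},\dots,A_{d-d_1}$. Pack it using Lemma 3.1, and let $N_d$ be the unselected set. Then $N_d$ is an initial segment of $\bar F_d$, ordered first by summand and then by decreasing lex order.

We check that $N=\bigoplus N_d$ is a submodule. Let $X\subset A_k$ be a top segment. A monomial $v$ lies in $A_1X$ exactly when $v/x_{\max v}\in X$, and the map $v\mapsto v/x_{\max v}$ weakly preserves lex order. Hence $A_1X$ is a top segment of size $\sum_{u\in X}g(u)$, where
$$g(u)=\#\{j\ge\max u:ux_j\ne0\}.$$
The function $g$ is nonincreasing for $\preceq$. Each packing move replaces unselected monomials by $\preceq$-larger ones. Therefore
$$|A_1N_d|\le|A_1N'_d|\le|N'_{d+1}|=|N_{d+1}|.$$
Since $d_1\le\dots\le d_r$, the set $A_1N_d$ is an initial segment of $\bar F_{d+1}$. It is therefore contained in $N_{d+1}$.

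Packing does not increase the cost in any degree. So (4.1) gives
$$\Pi^B_{M'}\le\widetilde\Pi^B_{M'}\le\widetilde\Pi^B_{\bar F/N}.\tag{5.1}$$

For $d\gg0$, the set $N_d$ is the initial segment of codimension $p(d)-p(d-1)$. Thus the saturation $W$ of $N$ depends only on $p$. So does the number
$$\delta=|W\setminus N|=p(D)-|(\bar F/W)_{\le D}|\qquad(D\gg0).$$
The saturation of a lex ideal is lex. Hence, for some $j$,
$$W=A(-d_1)\oplus\dots\oplus A(-d_{j-1})\oplus L(-d_j)\oplus0\oplus\dots\oplus0,$$
where $L$ is a saturated lex ideal.

**Step 3: $W$ is a system.** Split the monomials of $W$ by summand and degree, forgetting the shifts. Each summand $A$ contributes one copy of every $A_d$. If $L$ is $0$ or $A$, we already have a system. This covers (c), where $W=\bar F$. Suppose now that $L$ is nonzero and proper.

In case (a), Lemma 2.2 gives $L=x_1^\lambda U$ with $s=1$. Division by $x_1^\lambda$ preserves weights by Lemma 4.1. So $L$ contributes the bins $U_d$.

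In case (b), we may assume $c\ge1$. Since $\dim A/L<n-c$, the ideal $L$ contains a monomial in $x_{c+1},\dots,x_n$. Being lex, it contains $(x_1,\dots,x_c)_d$ for $d\gg0$. Being saturated, it contains $H=(x_1,\dots,x_c)$. Thus $L=H+V$ has the required form, with $s=c$.

In case (d), write $L=x_1^\lambda((x_1)+V)$. If $\lambda\le e_1-2$, divide by $x_1^\lambda$. We obtain the chain in the ring with first exponent $e_1-\lambda$, with $s=1$ and weight $u\mapsto q(x_1^\lambda u)$. If $\lambda=e_1-1$, then $L=x_1^\lambda V$, and we obtain the chain for the derived data.

In every case, (W1) and (W2) hold by Lemma 4.1.

**Step 4: the extremal module.** The set $W\setminus N$ is a selection of size $\delta$. By Theorem 3.2 and Lemma 3.1, there is an optimal packed selection $C$ of size $\delta$ whose complement $N_0=W\setminus C$ is a submodule. For the summands $A$, closure under multiplication follows directly from packedness. Each summand of $N_0$ is a lex ideal.

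Condition $(*)$ holds for $\bar F/N_0$:

* It is vacuous when $c=0$, and trivial for the zero summands of $W$.
* In a summand $A$ or $H+V$, a standard monomial divisible by some $x_j$ with $j\le c$ is a selected element of a head. By packedness, all monomials of smaller degree in that summand are standard.
* In case (d) with $\lambda\ge1$, all monomials not divisible by $x_1$ are standard.

Optimality of $C$, formula (4.1) and Proposition 4.2 now give
$$\widetilde\Pi^B_{\bar F/N}\le\widetilde\Pi^B_{\bar F/N_0}=\Pi^B_{\bar F/N_0}\qquad(B=T,A).$$

Put $E=(\bar F/N_0)[z]$. It is defined by monomials over the original field, it belongs to $\mathcal Q(F,p)$, and it does not depend on $M$. Together with Step 1 and (5.1), the last display proves all three parts. ∎

When $F=R$ and $p$ is constant, $C$ consists of all monomials below some degree and a bottom segment in that degree. So $N_0R$ is the ideal $\mathfrak C(p)$ of [CS], as their conjecture predicts.

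## 6. Proof of Theorem B

Here $A=K[x_1,\dots,x_5]/(x_1^2,x_2^{10})$. Put $A'=K[x_2,\dots,x_5]/(x_2^{10})$, $P=K[x_3,x_4,x_5]$ and $\mathfrak n=(x_3,x_4,x_5)$. Consider the saturated lex ideal
$$L=(x_1,x_2^9,x_2^8x_3)=x_1A'\sqcup x_2^9P\sqcup x_2^8x_3P$$
and its lex subideals
$$\begin{aligned}
I_1&=x_1(x_2,\dots,x_5)^8+x_2^9\mathfrak n^3+x_2^8x_3\mathfrak n^3,\\
I_2&=x_1(x_2,\dots,x_5)^7+x_2^9\mathfrak n^6+x_2^8x_3\mathfrak n^7.
\end{aligned}$$
Their colengths in $L$ are $330+10+10=350$ and $210+56+84=350$. So $R/I_1R$ and $R/I_2R$ have the same Hilbert polynomial $p$, which is cubic.

By Steps 1 and 2 of Section 5, the Betti numbers over $S$ of any member of $\mathcal Q(R,p)$ are bounded by those of some $A/I$ over $T$, where $I\subset L$ is lex and $C=L\setminus I$ has $350$ elements.

No element of $C$ is divisible by $x_1x_2^9$, since otherwise $C$ would contain all $715$ monomials of $x_1A'_{\le9}$. Lemma 4.1 and Proposition 4.2 therefore give
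$$\Pi^T_{A/I}=\Pi^T_{A/L}+\sum_{u\in C}\big((1+t)^5-(1+t)^{\max u}\big).$$
In particular,
$$\beta_1=3+\sum_{u\in C}(5-\max u),\qquad \beta_5=\#\{u\in C:x_5\nmid u\}.\tag{6.1}$$
This gives $(\beta_1,\beta_5)=(187,132)$ for $I_1$ and $(186,133)$ for $I_2$. It suffices to prove that $\beta_5\ge133$ forces $\beta_1\le186$.

Divide the three parts of $C$ by $x_1$, $x_2^9$ and $x_2^8x_3$. We obtain a selection $C_1$ in the system with one copy of each $A'_k$, and a selection $C_2$ in the system with two copies of each $P_k$.

Let $\nu_i(\mu)$ be the least size of a selection in the $i$-th system having $\mu$ monomials not divisible by $x_5$. By Lemma 3.1, it is attained by a packed selection. Write $[k]$ for the string $k,k-1,\dots,1$. In $P_{k-1}$, listed in increasing lex order, the successive gaps up to the monomials not divisible by $x_5$ form $[k]$. Thus, in the range needed here, $\nu_i(\mu)$ is the sum of the first $\mu$ terms of
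$$\begin{aligned}
i=1:&\quad [1];\ [2],[1];\ [3],[2],[1];\ \dots\\
i=2:&\quad [1],[1],[2],[2],[3],[3],\dots
\end{aligned}$$

Suppose $\beta_5\ge133$, and let $C_1$ have $\mu$ monomials not divisible by $x_5$. Then $\mu\le122$, because $\nu_1(123)=354$. Also
$$\nu_1(\mu)+\nu_2(133-\mu)\le|C_1|+|C_2|=350.\tag{6.2}$$

Put $\eta_i(\mu)=3\nu_i(\mu)-10\mu$. These functions are concave along each string. The strings $[1],\dots,[8]$ contribute
$$-7,\ -11,\ -12,\ -10,\ -5,\ 3,\ 14,\ 28,$$
and longer strings contribute positive amounts. Hence $\eta_2\ge-90$ everywhere, and (6.2) forces $\eta_1(\mu)\le-190$.

At the ends of the strings in the first six groups, $\eta_1\ge-182$. At the ends of the strings in the seventh group ($57\le\mu\le84$), its values are
$$-168,\ -165,\ -170,\ -180,\ -192,\ -203,\ -210.$$
In the eighth group ($85\le\mu\le120$), they are $-182$ followed by the same seven values. Moreover, $\eta_1(80)=\eta_1(86)=\eta_1(116)=-185$ and $\eta_1(122)=-179$. By concavity, only the following values of $\mu$ remain.

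| $\mu$ | 81 | 82 | 83 | 84 | 85 | 117 | 118 | 119 | 120 | 121 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\nu_1(\mu)$ | 206 | 208 | 209 | 210 | 218 | 326 | 328 | 329 | 330 | 339 |
| $\nu_2(133-\mu)$ | 158 | 153 | 147 | 140 | 139 | 30 | 29 | 27 | 24 | 20 |

Only $\mu=84$ satisfies (6.2). It forces $|C_1|=210$ and $|C_2|=140$.

The packed selections of these sizes are those coming from $I_2$. By Lemma 3.1 they maximize $\sum(5-\max u)$, with values $119$ and $62$. Dividing by the three generators of $L$ changes $\max u$ only for $u=x_1$ and $u=x_2^9$, each time by one. So (6.1) gives
$$\beta_1\le3+119+62+2=186.$$
Since $I_1$ has $\beta_1=187$ and $I_2$ has $\beta_5=133$, no member of $\mathcal Q(R,p)$ maximizes both. ∎
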